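\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Res}{\mathrm{Res}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Projective structures and numerical dimension]{Foliated projective structures and the parity of the numerical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37F75, 32M25, 32U40}
\keywords{Holomorphic foliation, projective structure, affine structure, index theorem, numerical dimension, Poincar\'e metric}

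\begin{abstract}
The index theorem of Deroin and Guillot prevents a regular foliation by curves of general type on an even-dimensional manifold from having a foliated projective structure. We show that the parity that matters is that of the numerical dimension of the foliation. On a compact K\"ahler manifold of any dimension, if a regular foliation by hyperbolic curves has a foliated projective structure, then its numerical dimension is odd. Such a foliation never has a foliated affine structure. Both statements are sharp. They follow from a vanishing theorem, valid also for singular foliations, in degrees that Bott's theorem does not reach. In top degree, we remove all the hypotheses on the singularities from the index theorem.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic foliation by curves $\F$ has a \emph{foliated projective structure} if its leaves carry complex projective structures that depend holomorphically on the leaf; \emph{foliated affine structures} are defined likewise. Deroin and Guillot proved an index theorem for these structures \cite[Thm.~5.1]{DG}. On a compact manifold $M$ of even dimension $n$, and under some non-degeneracy conditions, it expresses the top self-intersection of the canonical bundle $K_\F$ as a sum over the singular points. For a regular foliation it gives
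\begin{equation}\label{eq:DG}
c_1^n(K_\F)=0.
\end{equation}
They deduced that, on an algebraic manifold of even dimension, a regular foliation of general type has no foliated projective structure, and that in any dimension it has no affine one \cite[Props.~6.3 and~6.4]{DG}. They later showed that the first statement fails in odd dimensions, and extended the index theorem to non-degenerate singularities with vanishing Christoffel symbols \cite{DG2}.

When $K_\F$ is nef, the \emph{numerical dimension} $\nu(\F)$ is the largest $k$ such that $c_1^k(K_\F)\neq 0$ in $H^{2k}(M,\mathbf{R})$. General type means $\nu(\F)=n$. Thus \eqref{eq:DG} excludes one value of $\nu(\F)$ if $n$ is even, and none if $n$ is odd. Our main result, Theorem~\ref{thm:main}, treats all the values of $n$ and of $\nu(\F)$:

\smallskip
\emph{Let $\F$ be a regular foliation by curves on a compact K\"ahler manifold, all of whose leaves are hyperbolic. If $\F$ has a foliated projective structure, then $\nu(\F)$ is odd. Moreover, $\F$ has no foliated affine structure.}
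\smallskip

The nefness of $K_\F$ is automatic here. The hypothesis on the leaves holds, for instance, if $M$ is Kobayashi hyperbolic. Every odd number not exceeding $n$ does occur as $\nu(\F)$. If parabolic leaves are allowed, then every number smaller than $n$ occurs, and only the restriction \eqref{eq:DG} survives. The K\"ahler hypothesis is also necessary (Section~\ref{sec:sharp}). As applications, we bound the number of first integrals of these foliations, in odd and even dimensions alike (Corollary~\ref{cor:first}), and obtain a version for foliations of any rank (Corollary~\ref{cor:rank}).

Behind this result lies an extension of \eqref{eq:DG} to lower degrees, Theorem~\ref{thm:van}. Suppose that $\F$, now possibly singular, has a foliated projective structure, that $K_\F$ is nef, and that $c_1^{k+1}(K_\F)=0$ for some even $k$. Then $c_1^k(K_\F)$ is localized on the set formed by the singular points and the points where the leafwise Poincar\'e metric degenerates or fails to be continuous. In top degree more can be said. Theorem~\ref{thm:index} establishes the index theorem of \cite{DG} with no hypothesis on the singular set or on the Christoffel symbols, and for a larger family of polynomials. This last statement needs only the classical method of Baum and Bott \cite{BB,Suwa}.

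That method gives nothing in degrees smaller than $n$. If $K_\F$ were semiample, one could try to apply \eqref{eq:DG} on the base of the Iitaka fibration. But abundance fails for foliations, already on irreducible quotients of the bidisk, and there may be no such base. Our substitute is the curvature $\omega$ of the Poincar\'e metric, which is a positive current by a theorem of Brunella \cite{Br2}. The orthogonal complement of $\F$ with respect to $\omega$ defines a connection on the $\PP^1$-bundle of the projective structure, and we show that the curvature of this connection is dominated by the transverse part of $\omega$. The estimate rests on the identity of Wolpert and Schumacher for the variation of hyperbolic metrics \cite{Wo,Sch}. Both the use of the degeneracy of $\omega$ in place of a missing fibration and the Harnack principle along the leaves go back to Brunella's work on surfaces \cite{Br1}. Since the metric is only continuous in the transverse direction, the Chern--Weil computation has to be carried out with the tools of Bedford and Taylor \cite{BT}.

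Two questions are left open for foliations with singular points or parabolic leaves. We have no explicit formula for the local contributions to $c_1^k(K_\F)$ when $k<n$. We also do not know whether the set in Theorem~\ref{thm:van} can be replaced by the closure of the union of the singular points and the parabolic leaves.

Manifolds are connected. We use freely the basic facts on positive currents found in \cite[Ch.~III]{Dem}.

\section{Definitions and the bundle of a structure}\label{sec:def}

We recall some notions from \cite{DG}, and attach to each structure a vector bundle with a foliated connection.

A foliation by curves $\F$ on a complex manifold $M$ of dimension $n$ is locally generated by a holomorphic vector field $Z$ whose zero set has codimension at least two. These vector fields are the local frames of a line bundle $T_\F$, with dual $K_\F$. A \emph{foliated chart} is a system of coordinates $(z,t)=(z,t_1,\dots,t_{n-1})$ in which $\F$ is generated by $\partial_z$. A foliated projective (resp.\ affine) structure is an atlas of foliated charts on $M\setminus\Sing(\F)$ with changes of coordinates
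\begin{equation}\label{eq:change}
z'=g(z,t),\qquad t'=t'(t),
\end{equation}
where $g(\cdot,t)$ is a M\"obius (resp.\ affine) map. We call these charts \emph{distinguished}.

Equivalently, the structure assigns to each generator $Z$, also at singular points, a holomorphic \emph{Christoffel symbol} $\Xi(Z)$ (resp.\ $\nabla(Z)$). It vanishes for the field $\partial_z$ of a distinguished chart, and obeys
\[
\Xi(fZ)=f^2\Xi(Z)+fZ^2f-\tfrac12(Zf)^2,\qquad \nabla(fZ)=f\nabla(Z)+Zf.
\]

In the projective case, consider on the product with $\PP^1$ the vector field
\[
\widetilde Z=Z-\left(\tfrac12u^2+\Xi(Z)\right)\partial_u .
\]
If $Z'=fZ$, the substitution $u'=fu-Zf$ gives $\widetilde{Z'}=f\widetilde Z$. We obtain a $\PP^1$-bundle $P\to M$ to which $\F$ lifts, as in \cite[Section~5.1]{DG}. Let $E$ be the rank three bundle of holomorphic vector fields on the fibers of $P$. The frame $\partial_u,u\partial_u,u^2\partial_u$ defines a filtration of $E$ with quotients $K_\F$, $\mathcal O$ and $T_\F$. Hence, both in de Rham and in Dolbeault cohomology,
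\begin{equation}\label{eq:c2}
-c_2(E)=c_1^2(T_\F).
\end{equation}
The bracket with $\widetilde Z$ is a connection on $E$ along $\F$. Its matrix $\Gamma$ in the above frame has characteristic polynomial $x^3+2\,\Xi(Z)x$.

Over a distinguished chart, with $Z=\partial_z$, we will use the fiber coordinate $\zeta=z-2/u$. Thus $u$ is the logarithmic derivative of the coefficient of $(z-\zeta)^2\partial_z$, the M\"obius vector field with a double zero at $\zeta$. It follows that, under \eqref{eq:change}, $\zeta'=g(\zeta,t)$.

In the affine case we put $E=T_\F$, with the connection $\nabla$, whose matrix is $\Gamma=\nabla(Z)$.

\section{An index theorem for arbitrary singularities}

We begin with the classes of top degree. Put $e=2$ and $\tau_Z=-2\,\Xi(Z)$ for a projective structure, and $e=1$ and $\tau_Z=-\nabla(Z)$ for an affine one. For a matrix $J$, write $\det(I+xJ)=\sum\sigma_j(J)x^j$.

\begin{thm}\label{thm:index}
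Let $\F$ be a foliation by curves with a foliated projective or affine structure on a compact complex manifold $M$ of dimension $n$. Let $\psi(\sigma_1,\dots,\sigma_n,\tau)$ be a homogeneous polynomial of degree $n$ for the weights $(1,\dots,n,e)$. To each connected component $S$ of $\Sing(\F)$ corresponds a number $\Res_\psi(S)$, depending only on the germ of the structure along $S$, such that
\[
\sum_S\Res_\psi(S)=\int_M\psi\bigl(c_1(TM-T_\F),\dots,c_n(TM-T_\F),c_1^e(T_\F)\bigr).
\]
If $S$ is a point $p$, and $Z=\sum Z_j\,\partial/\partial x_j$ is a generator with Jacobian matrix $J$, this number is the Grothendieck residue
\[
\Res_p\begin{bmatrix}\psi(\sigma_1(J),\dots,\sigma_n(J),\tau_Z)\,dx_1\wedge\dots\wedge dx_n\\ Z_1,\dots,Z_n\end{bmatrix}.
\]
\end{thm}

\begin{exam}
At a non-degenerate point the residue is $\psi/\det J$. Theorem~5.1 of \cite{DG} is the case where all the singularities are non-degenerate, $\tau_Z$ does not vanish at them, and $y\,\psi(\sigma(x),y^2)$ is the odd part in $y$ of a symmetric polynomial in $x_1,\dots,x_n,y$. Even for such singularities, there are new formulae. For $n=7$, the terms $y^4\sum x_j^3$ and $y^2\sum x_j^5$ always have equal coefficients in \cite{DG}, while here each one gives a formula.
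\end{exam}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
We follow \cite{BB}. Let $D=(D^T,D^L,D^E)$ be a triple of smooth connections of type $(1,0)$ on $TM$, $T_\F$ and $E$. Let $\psi(D)$ be the $2n$-form obtained by evaluating $\psi$ on the components of $c(D^T)/c(D^L)$ and on $-c_2(D^E)$ (on $c_1(D^E)$ in the affine case).

Call $D$ \emph{adapted} on an open set of regular points if, there, $D^T$ restricts to $D^L$, the induced connection $D^N$ on $TM/T_\F$ extends Bott's, and $D^E$ extends the foliated connection. These conditions are convex and can be met in a flow box, so adapted triples exist on $M\setminus\Sing(\F)$. For such a triple, $c(D^T)/c(D^L)=c(D^N)$. In holomorphic frames that are parallel along the leaves, the matrices of $D^N$ and $D^E$ belong to the differential ideal generated by $dt_1,\dots,dt_{n-1}$, whose $n$-th power is zero. Therefore $\psi(D)$ vanishes, and so does the transgression form between two adapted triples.

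Let $V$ be a neighborhood of $S$ with no other singular points, and $D$ a triple on $V$ that is adapted outside a compact subset. Put $\Res_\psi(S)=\int_V\psi(D)$. By Stokes' theorem this depends neither on $D$ nor on $V$. A triple on $M$ that is adapted outside a small neighborhood of $\Sing(\F)$ gives the index formula.

Let now $V$ be a ball around an isolated singularity, and let $D^L$ make $Z$ parallel. Consider the connections $D^T$ such that, outside a compact set, $D^T_ZY=[Z,Y]$ for every holomorphic $Y$. The previous argument, applied to frames of $TM$ invariant by the flow of $Z$, shows that they all give the same value of $\int_V\psi(D)$. One of them, obtained by gluing the trivial connections of flow boxes for $Z$, is part of an adapted triple. We may thus compute the residue with $D^T=d-\beta J$ and $D^E=d+\beta\Gamma$, where $\beta$ is a smooth $(1,0)$-form equal to $\sum\overline{Z_j}\,dx_j/\sum|Z_j|^2$ outside a small ball. We find
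\[
\psi(D)=(2\pi i)^{-n}\,\psi(\sigma(J),\tau_Z)\,(\db\beta)^n .
\]
By Stokes' theorem its integral is $(2\pi i)^{-n}\int_{\partial V}\psi(\sigma(J),\tau_Z)\,\beta\wedge(\db\beta)^{n-1}$. This is the Bochner--Martinelli expression of the residue \cite[Ch.~5, \S1]{GH}.
\end{proof}

\section{The transverse variation of the Poincar\'e metric}\label{sec:poincare}

This section contains the estimate on which the remaining results depend. Projective structures play no role in it.

\subsection{The metric and the estimate}
In a foliated chart, write the Poincar\'e metric of the leaves as $e^\varphi|dz|^2$, normalized so that
\begin{equation}\label{eq:liouville}
\varphi_{z\bar z}=e^\varphi .
\end{equation}
On the leaves that are not hyperbolic, put $\varphi=-\infty$. The functions $\varphi$ are the weights of a singular metric on $K_\F$. We rely on two theorems.
\begin{itemize}
\item (Brunella \cite{Br2}.) If $M$ is compact K\"ahler and some leaf is hyperbolic, the weights are plurisubharmonic, and $\omega=i\partial\db\varphi$ defines a closed positive current on $M$ in the class $2\pi c_1(K_\F)$. For singular foliations, leaves are understood as in \cite{Br2}; for regular ones, they are the usual leaves.
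\item (Verjovsky \cite{Ve}, Candel \cite{Ca}.) If $M$ is compact, $\F$ is regular and all its leaves are hyperbolic, the weights are continuous.
\end{itemize}

For the rest of this section, $\varphi$ is any continuous plurisubharmonic solution of \eqref{eq:liouville} in a foliated chart. The subscripts $j$ and $\bar l$ on $\varphi$ denote derivatives with respect to $t_j$ and $\bar t_l$. Define
\[
a_j=-e^{-\varphi}\varphi_{j\bar z},\qquad a=\sum a_j\,dt_j,\qquad \varpi=dz-a=e^{-\varphi}\partial\varphi_{\bar z},
\]
\[
H_{j\bar l}=\varphi_{j\bar l}-e^\varphi a_j\overline{a_l},\qquad H=i\sum H_{j\bar l}\,dt_j\wedge d\bar t_l .
\]
We will see in a moment that these expressions make sense. They give
\begin{equation}\label{eq:split}
\omega=ie^\varphi\,\varpi\wedge\overline\varpi+H,
\end{equation}
so $\ker\varpi$ is the orthogonal complement of $\F$, and $H$ is the transverse part of $\omega$. Derivatives of forms with respect to $z$ and $\bar z$ are taken coefficient by coefficient.

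We view a $(1,1)$-current $R$ of order zero as a sesquilinear form $R(v,w)$ on the constant vectors of the chart, with values in measures, and write $R(v)=R(v,v)$. We say that $R$ is \emph{dominated} if, locally, there is a constant $C$ such that
\[
|R(v,w)|\le C\bigl(H(v)+\omega(w)\bigr)\quad\text{for all }v,w\in\C^n .
\]
Let $\mathcal D$ be the space of functions that are locally complex linear combinations of continuous plurisubharmonic ones. A $(1,0)$-form is \emph{tame} if it is locally a finite sum of terms $f\,\partial u$, with $f$ continuous and $u\in\mathcal D$.

\begin{prop}\label{prop:dom}
We have $0\le H\le\omega$. The forms $a$, $a_z$ and $a_{zz}$ are tame, and the currents $\db a$, $\db a_z$ and $\db a_{zz}$ are dominated.
\end{prop}

\subsection{Regularity}
If $u\ge0$ is continuous and plurisubharmonic, so is $u^2$, and
\begin{equation}\label{eq:grad}
2i\,\partial u\wedge\db u\le i\partial\db(u^2).
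\end{equation}
Hence $\mathcal D$ is an algebra. Its elements have first derivatives in $L^2_{\rm loc}$, and their mixed second derivatives are measures. It contains $e^\varphi$. It also contains $e^{-\varphi}$, because $e^{-\varphi}+C\varphi$ is locally a convex increasing function of $\varphi$ for large $C$.

\begin{lemma}\label{lem:reg}
The derivatives of $\varphi$ of all orders with respect to $z$ and $\bar z$ belong to $\mathcal D$.
\end{lemma}

\begin{proof}
Let $G(z)$ be the product of $\pi^{-1}\log|z|^2$ with a cut-off function of small support, equal to $1$ near $0$. There is a smooth $G_0$ of small support such that $u=G*u_{z\bar z}+G_0*u$, the convolutions being taken in $z$ alone. The first derivatives of $G$ are integrable. Convolution with a non-negative integrable function of compact support preserves continuous plurisubharmonic functions. Thus, if $u$ and $u_{z\bar z}$ belong to $\mathcal D$, so do $u_z$ and $u_{\bar z}$. Suppose that the derivatives of $\varphi$ of order at most $m$ are in $\mathcal D$, and let $u$ be one of order $m$. By \eqref{eq:liouville}, $u_{z\bar z}$ is the product of $e^\varphi$ with a polynomial in them. The lemma follows by induction.
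\end{proof}

Consequently $a$, $a_z$ and $a_{zz}$ are tame. The $a_j$ and their derivatives along the leaves are in $L^2_{\rm loc}$, and the $H_{j\bar l}$ and their derivatives along the leaves are measures. The mollifications of an element of $\mathcal D$ converge locally uniformly and in $W^{1,2}_{\rm loc}$. This justifies the Leibniz rule in the computations below, where each term contains at most one derivative in $t$ and one in $\bar t$.

\begin{lemma}\label{lem:ident}
Let $A_j=\partial_{\bar z}a_j$. Then
\begin{align}
\partial_za_j&=-\varphi_j-\varphi_za_j,\label{eq:i1}\\
\partial_z(e^\varphi A_j)&=0,\label{eq:i2}\\
\db a_j&=A_j\overline\varpi-e^{-\varphi}\textstyle\sum_l\partial_{\bar z}H_{j\bar l}\,d\bar t_l,\label{eq:i3}\\
\db(\partial_za_j)&=-\varphi_z\,\db a_j-\textstyle\sum_lH_{j\bar l}\,d\bar t_l,\label{eq:i4}\\
\partial_z\partial_{\bar z}H_{j\bar l}&=e^\varphi\bigl(H_{j\bar l}-A_j\overline{A_l}\bigr).\label{eq:i5}
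\end{align}
\end{lemma}

For smooth families, \eqref{eq:i5} is the identity of \cite{Wo,Sch}.

\begin{proof}
Differentiating $e^\varphi a_j=-\varphi_{j\bar z}$ with respect to $z$ and using \eqref{eq:liouville} gives \eqref{eq:i1}. Applying $\db$ to \eqref{eq:i1} gives \eqref{eq:i4}, since $\varphi_{j\bar z}+a_j\varphi_{z\bar z}=0$ and $\varphi_{j\bar l}+a_j\varphi_{z\bar l}=H_{j\bar l}$. The coefficient of $d\bar z$ in \eqref{eq:i4} gives \eqref{eq:i2}. Next,
\[
\partial_{\bar z}H_{j\bar l}=-\partial_{\bar t_l}(e^\varphi a_j)+A_j\varphi_{z\bar l}+a_j\partial_{\bar t_l}e^\varphi=-e^\varphi\partial_{\bar t_l}a_j-e^\varphi A_j\overline{a_l},
\]
which is \eqref{eq:i3}. Differentiate this with respect to $z$. By \eqref{eq:i4}, the first term gives $e^\varphi H_{j\bar l}$. By \eqref{eq:i2}, the second gives $-e^\varphi A_j\overline{A_l}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:dom}}
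We need a Harnack inequality for equation \eqref{eq:i5}.

\begin{lemma}\label{lem:harnack}
On the unit disk, let $V$ be a smooth function with $1/B\le V\le B$, let $q$ be holomorphic, and let $\mu\ge0$ be a solution of $\mu_{z\bar z}=V\mu-|q|^2/V$. Then $|q(0)|^2+|\mu_z(0)|\le C\mu(0)$, where $C$ depends only on $B$.
\end{lemma}

\begin{proof}
We have $(B-\partial_z\partial_{\bar z})\mu\ge|q|^2/B$. The Green function of this operator on $|z|<7/8$, with pole at $0$, has a positive lower bound on $|z|\le3/4$. So $\int_{|z|\le3/4}|q|^2\le C\mu(0)$ and, $q$ being holomorphic, $|q|^2\le C\mu(0)$ on $|z|\le1/2$. The Harnack inequality with bounded right-hand side \cite[Thms.~8.17 and~8.18]{GT} gives $\mu\le C\mu(0)$ on $|z|\le1/4$. There, $|\mu_{z\bar z}|\le C\mu(0)$ as well, and the gradient estimate for Poisson's equation concludes.
\end{proof}

Fix a constant vector $v$ and put $A=\sum v_jA_j$. For every continuous function $b$, evaluating $\omega\geq0$ on $\sum v_j\partial_{t_j}+b\,\partial_z$ gives $H(v)+e^\varphi|a(v)-b|^2\ge0$. Letting $b$ tend to $a(v)$ in $L^2_{\rm loc}$, we get $H\ge0$. By \eqref{eq:split}, both $H$ and $ie^\varphi\varpi\wedge\overline\varpi$ are at most $\omega$.

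Restrict to a relatively compact polydisk $\Delta\times T$, and let $\mu$ be the positive measure $H(v)$. Let $\lambda$ be the Lebesgue measure of $T$, and $m$ the sum of $\lambda$ and of the projection of $\mu$ to $T$. Write $\lambda=hm$ and disintegrate $\mu=\int\mu_t\,dm(t)$. By \eqref{eq:i2}, the function $q_t=\sqrt{h(t)}\,(e^\varphi\overline A)(\cdot,t)$ is holomorphic for $m$-almost every $t$. Testing \eqref{eq:i5} against products of a function of $z$ and a function of $t$, we find that, for $m$-almost every $t$,
\[
(\mu_t)_{z\bar z}=e^\varphi\mu_t-e^{-\varphi}|q_t|^2\quad\text{on }\Delta .
\]
By elliptic regularity $\mu_t$ is a smooth function, and Lemma~\ref{lem:harnack} applies to it on small disks. Integrating with respect to $m$, we obtain the inequality of measures
\[
|A|^2+|H_z(v)|\le C\,H(v),
\]
where $C$ is locally uniform and independent of $v$. By polarization, $|H(v,w)|$, $|H_z(v,w)|$ and $|H_{\bar z}(v,w)|$ are at most $C(H(v)+H(w))$. So $H$, $H_z$ and $H_{\bar z}$ are dominated. Also,
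\[
|A\,\overline{\varpi(w)}|\le|A|^2+|\varpi(w)|^2\le C(H(v)+\omega(w)).
\]
Dominated currents form a module over the continuous functions. Hence \eqref{eq:i3} shows that $\db a$ is dominated, \eqref{eq:i4} that $\db a_z$ is, and the derivative of \eqref{eq:i4} with respect to $z$ that $\db a_{zz}$ is. \qed

\section{A vanishing theorem below the top degree}

For a foliation on a compact K\"ahler manifold, let $U_\F$ be the open set of regular points in a neighborhood of which the weight $\varphi$ is finite and continuous. Let $\Sigma_\F$ be its complement.

\begin{thm}\label{thm:van}
Let $\F$ be a foliation by curves, possibly singular, on a compact K\"ahler manifold $M$ of dimension $n$. Suppose that $K_\F$ is nef and that $c_1^{k+1}(K_\F)=0$, with $1\le k\le n$. Suppose either that $\F$ has a foliated affine structure, or that it has a foliated projective structure and $k$ is even. Then
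\[
\int_Mc_1^k(K_\F)\wedge\Omega=0
\]
for every smooth $\db$-closed $(n-k,n-k)$-form $\Omega$ that vanishes near $\Sigma_\F$.
\end{thm}

Here $c_1(K_\F)$ is represented by the Chern form of any smooth metric. From now on, $\omega_0$ is a K\"ahler form on $M$, and $|\cdot|$ is the associated norm on forms.

\begin{corollary}\label{cor:dim}
Let $\F$ be a foliation by curves on a compact K\"ahler manifold of dimension $n$, with $K_\F$ nef. Suppose that it has a foliated affine structure, or that it has a projective one and $\nu(\F)$ is even. Then $\Sigma_\F$ is not empty, and every analytic set containing it has dimension at least $n-\nu(\F)$.
\end{corollary}

\begin{proof}
Let $\nu=\nu(\F)$. If $\nu=0$, the class of $K_\F$ contains no non-zero positive current, so $\Sigma_\F=M$. Let $\nu\geq1$. The class $c_1^\nu(K_\F)$ is a non-zero limit of classes of positive forms, so $\int c_1^\nu(K_\F)\wedge\omega_0^{n-\nu}>0$. By Theorem~\ref{thm:van}, $\Sigma_\F\neq\emptyset$. A compact analytic set $Y$ of dimension $d$ has a strongly $(d+1)$-complete neighborhood \cite{Dem2}, whose Dolbeault cohomology vanishes in antiholomorphic degrees greater than $d$ \cite{AG}. So if $Y\supset\Sigma_\F$ and $d<n-\nu$, then $\omega_0^{n-\nu}=\db\gamma$ near $Y$. For a suitable cut-off function $\chi$, the form $\Omega=\omega_0^{n-\nu}-\db(\chi\gamma)$ contradicts Theorem~\ref{thm:van}.
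\end{proof}

The idea of the proof of Theorem~\ref{thm:van} is that $\omega$ has rank at most $k$, so that $H$ has rank at most $k-1$, and a product of $k$ dominated currents should vanish.

\subsection{The osculating connection}
In a distinguished chart contained in $U_\F$, put, in the projective case,
\begin{equation}\label{eq:theta}
\theta(\zeta)=a+a_z(\zeta-z)+\tfrac12a_{zz}(\zeta-z)^2 .
\end{equation}
We claim that the equations $d\zeta=\theta(\zeta)$ define a connection on $P$. Under \eqref{eq:change} we have $\varphi=\varphi'+\log|g_z|^2$, and therefore $\varpi'=g_z\varpi$, that is,
\[
a'=g_z\,a+d_tg .
\]
We must check that
\[
\theta'(g(\zeta,t))=g_z(\zeta,t)\,\theta(\zeta)+d_tg(\zeta,t).
\]
Since $g(\cdot,t)$ is a family of M\"obius maps, both sides are polynomials of degree at most two in $\zeta'=g(\zeta,t)$. By the formula for $a'$ and its first two derivatives in $z$, they have the same $2$-jet at $\zeta=z$. This proves the claim. We obtain a connection on $E$.

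In the affine case the same formula gives $a'_{z'}=a_z+d\log g_z$. So the forms $-a_z$, in the frames $\partial_z$, define a connection on $E=T_\F$.

In both cases, Proposition~\ref{prop:dom} shows that \emph{$E|_{U_\F}$ has a connection of type $(1,0)$ whose matrix $\vartheta$ in each distinguished chart has tame entries, and for which the entries of $\db\vartheta$ are dominated.}

\subsection{Smoothing}
The coefficients of $\vartheta$ are only square integrable. We will mollify them in each chart, and need to compare the results. Call a family $(\alpha_\delta)_{\delta>0}$ of continuous $(1,0)$-forms \emph{negligible} if, locally, $i\alpha_\delta\wedge\overline{\alpha_\delta}\le i\partial\db\rho_\delta$ for some smooth functions $\rho_\delta$ tending uniformly to zero as $\delta\to0$. Negligible families are stable under sums and under multiplication by continuous functions. They include the families that tend uniformly to zero.

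\begin{lemma}\label{lem:negl}
Denote by $(\cdot)^\delta$ and $(\cdot)^{[\delta]}$ the standard mollifications at scale $\delta$ in two systems of holomorphic coordinates. If $\alpha$ is tame and $h$ is continuous, then $h\alpha^\delta-(h\alpha)^{[\delta]}$ is negligible.
\end{lemma}

\begin{proof}
We may assume that $\alpha=f\partial u$, with $f$ continuous and $u\ge0$ continuous and plurisubharmonic. Let $\epsilon_\delta$ bound the oscillation of $f$ on balls of radius $\delta$. By the Cauchy--Schwarz inequality and \eqref{eq:grad}, the form $\beta_\delta=\alpha^\delta-f\partial u^\delta$ satisfies
\[
i\beta_\delta\wedge\overline{\beta_\delta}\le\epsilon_\delta^2\,(i\partial u\wedge\db u)^\delta\le i\partial\db\bigl(\epsilon_\delta^2(u^2)^\delta\bigr).
\]
So it is negligible. For the same reason, so is $(h\alpha)^{[\delta]}-hf\partial u^{[\delta]}$. It remains to consider $\partial s_\delta$, where $s_\delta=u^\delta-u^{[\delta]}$. Locally $|s_\delta|\le\epsilon'_\delta$ with $\epsilon'_\delta\to0$, and
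\[
i\partial s_\delta\wedge\db s_\delta=\tfrac12i\partial\db(s_\delta^2)-s_\delta\,i\partial\db s_\delta\le i\partial\db\bigl(\tfrac12s_\delta^2+\epsilon'_\delta(u^\delta+u^{[\delta]})\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lin}
Let $\Phi$ and $\Psi$ be semipositive $(1,1)$-forms on $\C^n$, and let $R_1,\dots,R_k$ be $(1,1)$-forms with $|R_j(v,w)|\le\Phi(v)+\Psi(w)$ for all $v,w$. Then
\[
|R_1\wedge\dots\wedge R_k|\le C_n\,|\Phi^k|^{1/2}|\Psi^k|^{1/2}.
\]
\end{lemma}

\begin{proof}
Replacing $(v,w)$ by $(sv,w/s)$ and optimizing in $s>0$ gives $|R_j(v,w)|^2\le4\Phi(v)\Psi(w)$. Write $\Phi=i\sum\alpha_p\wedge\overline{\alpha_p}$ and $\Psi=i\sum\beta_q\wedge\overline{\beta_q}$, for two orthogonal families of non-zero covectors. Then $R_j$ is a combination of the $\alpha_p\wedge\overline{\beta_q}$ with coefficients of modulus at most $2$. The product is thus a bounded combination of the forms $\alpha_I\wedge\overline{\beta_L}$, where $I$ and $L$ are multi-indices of length $k$. Finally, $|\alpha_I|^2\le C|\Phi^k|$ and $|\beta_L|^2\le C|\Psi^k|$.
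\end{proof}

\subsection{Proof of Theorem~\ref{thm:van}}
We may assume that $U_\F$ is not empty, so that Brunella's theorem applies. On $U_\F$ the current $\omega$ has continuous potentials, and its powers are defined in the sense of Bedford and Taylor.

\smallskip
\emph{Step 1: $\omega^{k+1}=0$ on $U_\F$.} This is trivial if $k=n$. Otherwise, for $\epsilon>0$, choose a smooth metric on the nef bundle $K_\F$ whose weights satisfy $i\partial\db\varphi_\epsilon\ge-\epsilon\omega_0$. The positive current $\epsilon\omega_0+i\partial\db\max(\varphi,\varphi_\epsilon-b)$ has bounded local potentials. For a large constant $b$, it equals $\epsilon\omega_0+\omega$ near a given compact subset of $U_\F$. The mass of $\omega^{k+1}\wedge\omega_0^{n-k-1}$ on this set is therefore at most
\[
\int_M(2\pi c_1(K_\F)+\epsilon\omega_0)^{k+1}\wedge\omega_0^{n-k-1},
\]
which tends to zero with $\epsilon$.

\smallskip
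\emph{Step 2: smooth connections.} Cover the support of $\Omega$ by finitely many distinguished charts $U_s\subset U_\F$. Choose smooth functions $\chi_s$, compactly supported in $U_s$, whose sum is $1$ near this support. Let $\vartheta_s^\delta$, $H_s^\delta$ and $\omega_s^\delta$ be the mollifications of $\vartheta$, $H$ and $\omega$ in the chart $U_s$. Let $D_s^\delta$ be the connection with matrix $\vartheta_s^\delta$. For small $\delta$, $D^\delta=\sum\chi_sD_s^\delta$ is a smooth connection of type $(1,0)$ on $E$ near the support of $\Omega$. The $(1,1)$-part $R^\delta$ of its curvature computes the Chern classes of $E$ in Dolbeault cohomology. By \eqref{eq:c2}, the integral in the statement is a fixed multiple of
\[
\int\bigl(\operatorname{tr}(R^\delta\wedge R^\delta)\bigr)^{k/2}\wedge\Omega
\]
in the projective case. In the affine case it is a fixed multiple of $\int(\operatorname{tr}R^\delta)^k\wedge\Omega$. It is thus enough to prove that \emph{every product of $k$ entries of $R^\delta$ tends to zero in $L^1_{\rm loc}$}.

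\smallskip
\emph{Step 3: a bound for the curvature.} We work on a small ball around a point $x$, which we shrink as needed. Only the indices $s$ with $x\in\operatorname{supp}\chi_s$ matter. Let $N$ be their number, and let $0$ denote one of them. Then
\begin{equation}\label{eq:curv}
R^\delta=\sum_s\chi_sR_s^\delta+\sum_s\db\chi_s\wedge(D_s^\delta-D_0^\delta),
\end{equation}
where $R_s^\delta$ has the matrix $(\db\vartheta_s)^\delta$ in the frame of $U_s$. Put $H_\delta=\sum H_s^\delta$ and $\omega_\delta=\sum\omega_s^\delta$, so that $0\le H_\delta\le\omega_\delta$.

The inequalities that define domination involve only constant vectors, so mollification preserves them. The entries of the first sum in \eqref{eq:curv}, evaluated on $(v,w)$, are then bounded at each point by $C(H_\delta(v)+\omega_\delta(w))$.

For the second sum, we have $\vartheta_0=G\vartheta_sG^{-1}-dG\,G^{-1}$, where $G$ is a holomorphic transition matrix. By Lemma~\ref{lem:negl}, the entries of $D_s^\delta-D_0^\delta$ are negligible. Adding the corresponding functions, we get a form $\eta_\delta=i\partial\db\rho_\delta\ge0$, with $\rho_\delta\to0$ uniformly, such that every entry $R$ of $R^\delta$ satisfies
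\[
|R(v,w)|\le C\bigl(\Phi_\delta(v)+\Psi_\delta(w)\bigr),\qquad \Phi_\delta=H_\delta+\eta_\delta,\quad\Psi_\delta=\omega_\delta+\omega_0 .
\]
The constant $C$ does not depend on $\delta$. By Lemma~\ref{lem:lin} and the Cauchy--Schwarz inequality, the $L^1$ norm of a product of $k$ entries is at most
\begin{equation}\label{eq:cs}
C\Bigl(\int|\Phi_\delta^k|\Bigr)^{1/2}\Bigl(\int|\Psi_\delta^k|\Bigr)^{1/2}.
\end{equation}

\smallskip
\emph{Step 4: passing to the limit.} The forms $\Psi_\delta$ have uniformly bounded potentials. By the Chern--Levine--Nirenberg inequalities, the second integral in \eqref{eq:cs} stays bounded. For the first one,
\[
0\le\Phi_\delta^k\le H_\delta^k+k\,\eta_\delta\wedge(\omega_\delta+\eta_\delta)^{k-1}.
\]
By the same inequalities, the mass of the last term is $O(\sup|\rho_\delta|)$, and tends to zero.

The contractions of $H_\delta$ with $\partial_z$ and with $\partial_{\bar z}$ vanish. Contracting $H_\delta^k\wedge\omega_\delta$ with these two vectors thus gives, up to a constant factor, $\omega_\delta(\partial_z)H_\delta^k$. By \eqref{eq:liouville}, $\omega_\delta(\partial_z)$ converges uniformly to the positive function $Ne^\varphi$. Hence
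\[
|H_\delta^k|\le C\,|H_\delta^k\wedge\omega_\delta|\le C'\,|\omega_\delta^{k+1}| .
\]
The potentials of $\omega_\delta$ converge uniformly to a potential of $N\omega$. By the continuity theorem of \cite{BT} and Step~1, the positive forms $\omega_\delta^{k+1}$ converge weakly to $N^{k+1}\omega^{k+1}=0$, so their mass on compact sets tends to zero. Therefore \eqref{eq:cs} tends to zero. \qed

\section{Regular foliations}

We now specialize to regular foliations, where the results are complete.

\subsection{The parity of the numerical dimension}

\begin{thm}\label{thm:main}
Let $\F$ be a regular foliation by curves on a compact K\"ahler manifold $M$ of dimension $n$.
\begin{enumerate}
\item If $\F$ has a foliated projective structure and all its leaves are hyperbolic, then $K_\F$ is nef and $\nu(\F)$ is odd.
\item If $\F$ has a foliated projective structure, $K_\F$ is nef and $\nu(\F)$ is even, then $\nu(\F)<n$ and some leaf is uniformized by $\C$.
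\item If $\F$ has a foliated affine structure, then some leaf is uniformized by $\C$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that all the leaves are hyperbolic. By the two theorems recalled in Section~\ref{sec:poincare}, $\Sigma_\F$ is empty and $K_\F$ has a continuous metric with positive curvature current. By Richberg's regularization theorem, $K_\F$ is nef. Corollary~\ref{cor:dim} then excludes affine structures, and also projective ones if $\nu(\F)$ is even. This proves (1).

It also gives a non-hyperbolic leaf in (2) and (3). This leaf is not rational, because $K_\F$ would have degree $-2$ on it, and because $\PP^1$ has no affine structure. The inequality in (2) is \eqref{eq:DG}, the case $\psi=\tau^{n/2}$ of Theorem~\ref{thm:index}.
\end{proof}

The third item is a foliated form of the fact that a compact curve with an affine structure is elliptic. By Ahlfors' construction, it implies the existence of an invariant transverse measure.

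Applying the first item to invariant submanifolds gives information also when $\nu(\F)$ is odd.

\begin{corollary}\label{cor:first}
Under the hypotheses of Theorem~\ref{thm:main}\,(1), if $\F$ has $l$ functionally independent meromorphic first integrals, then $\nu(\F)\le n-l$. In particular, if $\F$ is of general type, its meromorphic first integrals are constant.
\end{corollary}

\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. Let $f$ be one of the first integrals. In a foliated chart, its indeterminacy ideal comes from the transversal. The functorial principalization of this ideal \cite{Wl} is thus locally a product with the plaques, and $\F$ lifts to a regular foliation on a compact K\"ahler manifold. The new leaves cover the old ones, and the projective structure and $K_\F$ pull back. We may therefore assume that $f$ is a holomorphic map to $\PP^1$.

Let $Y$ be a connected component of a general fiber of $f$. Its class $y$ is nef and $y^2=0$. The foliation $\F|_Y$ satisfies our hypotheses and has $l-1$ independent first integrals, so $\nu'=\nu(\F|_Y)\le n-l$. Both $\nu'$ and $\nu(\F)$ are odd, so it suffices to exclude that $\nu(\F)\ge\nu'+2$.

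In that case, put $\kappa=c_1(K_\F)$ and consider the form
\[
Q(\alpha,\beta)=\int_M\alpha\,\beta\,\kappa^{\nu'}\omega_0^{n-\nu'-2}
\]
on $H^{1,1}(M,\mathbf R)$. By the mixed Hodge index theorem \cite{DN} and a passage to the limit, it has at most one positive eigenvalue. We have $Q(\kappa,\kappa)>0$ and $Q(\kappa,y)=Q(y,y)=0$, so $y$ is in the kernel of $Q$. This contradicts $Q(y,\omega_0)>0$.
\end{proof}

For $n=2$ we recover Zhao's theorem that Kodaira fibrations have no foliated projective structure (see \cite{DG}).

For a regular foliation $\mathcal G$ of rank $r$, foliated projective and affine structures are defined as in \eqref{eq:change}, with $z$ in $\PP^r$ or in $\C^r$. Let $\PP(T_{\mathcal G})$ be the bundle of lines tangent to $\mathcal G$.

\begin{corollary}\label{cor:rank}
Let $\mathcal G$ be a regular foliation of rank $r\geq1$ on a compact K\"ahler manifold, whose leaves contain no entire curves. Then $\mathcal G$ has no foliated affine structure. If it has a foliated projective structure, then the bundle $\mathcal O(1)$ on $\PP(T_{\mathcal G})$ is nef and has odd numerical dimension.
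\end{corollary}

\begin{proof}
The tangent lifts of the straight lines of the distinguished charts form a regular foliation by curves $\F$ on the compact K\"ahler manifold $\PP(T_{\mathcal G})$, with $T_\F=\mathcal O(-1)$. It inherits a foliated projective or affine structure from $\mathcal G$. Its leaves are immersed in those of $\mathcal G$, and are therefore hyperbolic. Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}
The first two examples realize all the pairs $(n,\nu(\F))$ that Theorem~\ref{thm:main} allows.

\begin{exam}[Odd numerical dimension]
Let $X$ be a compact quotient of the ball of dimension $m\ge1$. The complex geodesics of $X$ define a regular foliation by hyperbolic curves on $\PP(TX)$, with a foliated projective structure \cite[Section~3.2]{DG2}. Its canonical bundle $\mathcal O(1)$ is ample. Taking products with projective spaces, we obtain $\nu(\F)=2m-1$ in every dimension $n\ge2m-1$.
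\end{exam}

\begin{exam}[Parabolic leaves]
Let $1\le\nu<n$. Let $V$ be a generic homogeneous quadratic vector field on $\C^{\nu+1}$. It is radial along finitely many lines; let $\ell$ be a linear form that vanishes on none of them. Let $W$ be a non-zero holomorphic vector field on an abelian variety $B$ of dimension $n-\nu$. The homotheties of $\C^{\nu+1}$ multiply the field $V+\ell W$ by constants. Hence this field defines a regular foliation $\F$ on $\PP^\nu\times B$, together with a foliated affine structure. Its canonical bundle is the pull-back of $\mathcal O(1)$, so $\nu(\F)=\nu$. Linear foliations on tori give $\nu(\F)=0$.

For $\nu\ge2$, the field $V$ induces on $\PP^\nu$ a foliation of degree two with non-degenerate singularities. By \cite{LN}, its leaves are hyperbolic and their Poincar\'e metric is continuous. They are covered by the leaves of $\F$, so $\Sigma_\F$ is the union of the copies of $B$ above the singular points. The bound in Corollary~\ref{cor:dim} is thus attained.
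\end{exam}

\begin{exam}[The remaining hypotheses]
A Kodaira fibration has hyperbolic leaves and $\nu(\F)=2$, so the projective structure is needed. An Inoue surface $S_M$ has a regular foliation by disks with a foliated affine structure \cite{DG,DG2}. Its second Betti number is zero, so $c_1(K_\F)$ vanishes in real cohomology. Hence the first and third items of Theorem~\ref{thm:main} fail without the K\"ahler hypothesis.
\end{exam}

\end{document}
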